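\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[LCS reduction without equivariance]{Locally conformally symplectic reduction without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stanciu's reduction theorem for locally conformally symplectic (LCS) manifolds, at any regular value of the momentum mapping. The characteristic distribution of the level set is read off from one bilinear form on the Lie algebra. The proof needs neither the equivariance of the momentum mapping nor averaging over the group, and it treats the two cases of the theorem together.
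\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Marsden and Weinstein \cite{mw} showed that a regular level set of an equivariant momentum mapping, divided by the stabilizer of the value, is again a symplectic manifold. This note concerns the analogue of their theorem for locally conformally symplectic (LCS) manifolds. These carry a non-degenerate two-form $\omega$ and a closed one-form $\theta$ related by $d\omega=\theta\wedge\omega$ (see \cite{va}).

LCS reduction was first studied by S. Haller and T. Rybicki \cite{hr}. For a submanifold whose characteristic distribution has constant rank, W. Domitrz \cite{dom} found the condition under which the LCS structure passes to the leaf space. M. Stanciu \cite{s1} then obtained a reduction at non-zero values of the momentum mapping, by dividing the level set by its characteristic foliation instead of by the group. We reprove his theorem, in the following form:

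\medskip

\noindent{\bf Theorem A} (\cite[Theorem A]{s1}; see Theorem \ref{th:red}) Consider a twisted Hamiltonian action of a Lie group $G$ on a connected LCS manifold $(M,\omega,\theta)$, with fundamental vector fields $X_a$ and momentum mapping $\mu$. For a regular value $\xi\in\g^*$, put $Q=\mu^{-1}(\xi)$ and $\F=TQ\cap(TQ)^\omega$. Suppose that either
\begin{enumerate}[(a)]
\item $\omega$ is $G$-invariant, in which case we set $h=0$; or
\item $\xi(a)\theta(X_b)=\xi(b)\theta(X_a)$ on $Q$ for all $a,b\in\g$, and $\theta_{|\F}=dh_{|\F}$ for some $h\in C^\infty(Q)$.
\end{enumerate}
Then $\F$ is a foliation. Whenever its leaf space $N_\xi$ is a manifold for which the projection $\pi:Q\to N_\xi$ is a submersion, $N_\xi$ carries an LCS form $\omega_\xi$ with
\[
\pi^*\omega_\xi=e^{-h}\omega_{|Q}.
\]

\medskip

Most of the work in \cite{s1} (we refer throughout to the arXiv text) goes into showing that $\F$ has constant rank. Writing $\rho_a$ for the components of $\mu$, the argument there has four stages:
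\begin{itemize}
\item The identity $\omega(X_a,X_b)=\rho_{[a,b]}$ is established.
\item For invariant $\omega$, it is integrated along one-parameter subgroups to show that $\mu$ is equivariant.
\item For non-invariant $\omega$ and compact $G$, the form is averaged against the Haar measure. The composition law of the conformal factors then gives a twisted equivariance of $\mu$.
\item The twisted equivariance is differentiated, to decide which vectors of $(TQ)^\omega$ are tangent to $Q$.
\end{itemize}
The proof then ends with an appeal to the theorem of Domitrz.

We show that the last three stages can be dropped. Let $Y_a$ be the $\omega$-dual of the ordinary, untwisted differential $d\rho_a$. Then $\F$ is the kernel of the pairing $\omega(Y_a,Y_b)$, and by bilinearity alone
\[
\omega(Y_a,Y_b)=\xi([a,b])+\xi(a)\theta(X_b)-\xi(b)\theta(X_a)\quad\text{on } Q.
\]
The first condition in (b) cancels the last two terms, and what remains does not depend on the point. Case (a) is a special instance of (b). The descent to $N_\xi$ takes a few more lines, so we prove it directly. Beyond Cartan's calculus, we use only the regular value theorem and the Frobenius theorem.

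Our contribution is this shortcut; its ingredients are known. Detecting the degenerate directions of a level set by the matrix of brackets of its defining functions is Dirac's method for constraints \cite{di}. The identity $\omega(X_a,X_b)=\rho_{[a,b]}$ and the description of $(TQ)^\omega$ are in \cite[Section 3]{s1}, and the descent follows \cite[Theorem 2]{dom}. All of these are proved below.

The group enters only through its Lie algebra, so we need not assume it to be connected or compact. (Compactness is already absent when the theorem is restated in \cite{s2}.) We also avoid the assumption $\dim N_\xi>2$ made in \cite{dom}.

Section \ref{sec:prelim} fixes the notation and proves two standard facts. Section \ref{sec:red} contains the proof of Theorem A. Section \ref{sec:ex}, on which the proof does not depend, illustrates the hypotheses.

\section{Preliminaries}
\label{sec:prelim}

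\begin{definition}
An \textit{LCS manifold} is a triple $(M,\omega,\theta)$, where $\omega$ is a non-degenerate two-form, $\theta$ is a closed one-form (the \textit{Lee form}), and $d\omega=\theta\wedge\omega$.
\end{definition}

The \textit{$\omega$-dual} of a one-form $\alpha$ is the vector field $\alpha^\omega$ given by $\omega(\alpha^\omega,\cdot)=\alpha$. For a subspace $W\subset T_xM$, we write $W^\omega$ for its $\omega$-orthogonal.

Put $d_\theta=d-\theta\wedge{}$ and $\Lie^\theta_X=\Lie_X-\theta(X)$. Then $d_\theta^2=0$ and $d_\theta\omega=0$, and the usual Cartan formulae give at once
\begin{equation}
\label{eq:cartan}
\Lie_X^\theta=d_\theta i_X+i_Xd_\theta,\qquad [\Lie^\theta_X,i_Y]=i_{[X,Y]}.
\end{equation}

\begin{lemma}
\label{lem:inj}
If $M$ is connected and $\theta$ is not exact, then $d_\theta$ is injective on functions.
\end{lemma}

\begin{proof}
Through any point $x$ there is a loop $\gamma$ with $\int_\gamma\theta\neq0$. Solving $du=u\theta$ along $\gamma$ gives $u(x)=e^{\int_\gamma\theta}u(x)$, so $u(x)=0$.
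\end{proof}

\begin{lemma}
\label{lem:basic}
Let $\pi:Q\to N$ be a surjective submersion with connected fibers. If a form $\alpha$ on $Q$ satisfies $i_v\alpha=0$ and $i_vd\alpha=0$ for all $v\in\Ker d\pi$, then $\alpha=\pi^*\beta$ for a unique form $\beta$ on $N$.
\end{lemma}

\begin{proof}
In local coordinates with $\pi(x,y)=x$, the two conditions say that $\alpha=\sum\alpha_I(x)\,dx^I$. So each $\alpha_q$ is the pullback of a unique form on $T_{\pi(q)}N$. This form is locally constant, hence constant, as $q$ runs over a fiber. The resulting $\beta$ is smooth, since its coefficients are the $\alpha_I$.
\end{proof}

\section{LCS reduction for a twisted Hamiltonian action}
\label{sec:red}

\subsection{The momentum mapping}
Let $(M,\omega,\theta)$ be a connected LCS manifold. As in \cite{s1}, we take $\theta$ to be non-exact; for the exact case, see Remark \ref{rem:exact}. Let a Lie group $G$ act on $M$ on the left, so that its fundamental vector fields satisfy $[X_b,X_a]=X_{[a,b]}$.

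\begin{definition}
The action is \textit{twisted Hamiltonian} if for each $a\in\g$ there is a function $\rho_a$ with
\[
i_{X_a}\omega=d_\theta\rho_a.
\]
By Lemma \ref{lem:inj}, $\rho_a$ is unique, hence linear in $a$. The \textit{momentum mapping} $\mu:M\to\g^*$ is given by $\mu(x)(a)=\rho_a(x)$.
\end{definition}

In \cite{s1}, $G$ is also required to preserve the conformal class of $\omega$. We shall not use this.

\begin{lemma}
\label{lem:bracket}
For a twisted Hamiltonian action and all $a,b\in\g$,
\[
\Lie_{X_a}\omega=\theta(X_a)\,\omega\qquad\text{and}\qquad\omega(X_a,X_b)=\rho_{[a,b]}.
\]
\end{lemma}

\begin{proof}
Both $\omega$ and $i_{X_a}\omega$ are $d_\theta$-closed. By \eqref{eq:cartan}, $\Lie^\theta_{X_a}\omega=0$, which is the first identity. By \eqref{eq:cartan} again,
\[
d_\theta\big(\omega(X_a,X_b)\big)=d_\theta i_{X_b}i_{X_a}\omega=\Lie^\theta_{X_b}i_{X_a}\omega=i_{[X_b,X_a]}\omega=d_\theta\rho_{[a,b]},
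\]
and Lemma \ref{lem:inj} gives the second.
\end{proof}

\subsection{The characteristic distribution}
Fix a regular value $\xi$ of $\mu$ and put $Q=\mu^{-1}(\xi)$. The \textit{characteristic distribution} of $Q$ is
\[
\F=TQ\cap(TQ)^\omega=\Ker(\omega_{|Q}).
\]
Since $d\rho_a=i_{X_a}\omega+\rho_a\theta$, the $\omega$-dual of $d\rho_a$ is
\[
Y_a=X_a+\rho_a\theta^\omega.
\]

\begin{lemma}
\label{lem:kernel}
For every $x\in Q$, the map $a\mapsto Y_a(x)$ is an isomorphism onto $\F_x$ from the kernel of the skew-symmetric form
\[
B_x(a,b)=\xi([a,b])+\xi(a)\theta_x(X_b)-\xi(b)\theta_x(X_a),\qquad a,b\in\g.
\]
\end{lemma}

\begin{proof}
As $\xi$ is regular, $a\mapsto d_x\rho_a$ is an isomorphism from $\g$ onto the annihilator of $T_xQ$. Hence $a\mapsto Y_a(x)$ is an isomorphism from $\g$ onto $(T_xQ)^\omega$. The vector $Y_a(x)$ is tangent to $Q$ exactly when $d\rho_b(Y_a)=-\omega(Y_a,Y_b)$ vanishes at $x$ for all $b$. Expanding,
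\[
\omega(Y_a,Y_b)=\omega(X_a,X_b)+\rho_a\theta(X_b)-\rho_b\theta(X_a),
\]
and by Lemma \ref{lem:bracket} the value of this function at $x$ is $B_x(a,b)$.
\end{proof}

\subsection{The reduction theorem}
Write $\g_\xi=\{a\in\g \mid \xi([a,\cdot])=0\}$ for the Lie algebra of the stabilizer of $\xi$.

\begin{theorem}
\label{th:red}
In the setting above, suppose that either
\begin{enumerate}[\upshape (a)]
\item $\omega$ is $G$-invariant, in which case we set $h=0$; or
\item $\xi(a)\theta(X_b)=\xi(b)\theta(X_a)$ on $Q$ for all $a,b\in\g$, and $\theta_{|\F}=dh_{|\F}$ for some $h\in C^\infty(Q)$.
\end{enumerate}
Then $\F$ is a foliation of rank $\dim\g_\xi$. Whenever $N_\xi=Q/\F$ is a manifold for which the projection $\pi:Q\to N_\xi$ is a submersion, there is a unique LCS pair $(\omega_\xi,\theta_\xi)$ on $N_\xi$ with
\[
\pi^*\omega_\xi=e^{-h}\omega_{|Q},\qquad \pi^*\theta_\xi=\theta_{|Q}-dh.
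\]
\end{theorem}

\begin{proof}
In case (a), Lemma \ref{lem:bracket} gives $\theta(X_a)=0$ for all $a$. As $\theta(\theta^\omega)=0$, also $\theta(Y_a)=0$, so $\theta_{|\F}=0$ by Lemma \ref{lem:kernel}. Thus (b) holds with $h=0$, and we may assume (b).

Now $B_x(a,b)=\xi([a,b])$ has kernel $\g_\xi$ for every $x\in Q$. By Lemma \ref{lem:kernel}, $\F$ is a subbundle of $TQ$, framed by the $Y_a$ with $a$ in a basis of $\g_\xi$.

Put $\sigma=e^{-h}\omega_{|Q}$ and $\tau=\theta_{|Q}-dh$, so that
\begin{equation}
\label{eq:lcs}
d\sigma=\tau\wedge\sigma,\qquad d\tau=0.
\end{equation}
Every section $V$ of $\F=\Ker\sigma$ satisfies $i_V\sigma=0$ and $i_V\tau=0$, hence also $i_Vd\sigma=0$ and $i_Vd\tau=0$. In particular $\Lie_V\sigma=0$. If $W$ is another section of $\F$, then
\[
i_{[V,W]}\sigma=\Lie_Vi_W\sigma-i_W\Lie_V\sigma=0,
\]
so $\F$ is a foliation by the Frobenius theorem.

Finally, suppose that $\pi$ is a submersion. Its fibers are the leaves, so they are connected and $\Ker d\pi=\F$. By Lemma \ref{lem:basic}, $\sigma=\pi^*\omega_\xi$ and $\tau=\pi^*\theta_\xi$ for unique forms $\omega_\xi$ and $\theta_\xi$. These satisfy the equations \eqref{eq:lcs} because $\pi^*$ is injective, and $\omega_\xi$ is non-degenerate because $\Ker\sigma=\Ker d\pi$.
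\end{proof}

\begin{remark}
\label{rem:exact}
If $\theta$ is exact, the functions $\rho_a$ are not unique. As in symplectic geometry, one then asks a momentum mapping to be a linear choice of them with $\omega(X_a,X_b)=\rho_{[a,b]}$. These two properties are all that we drew from Lemma \ref{lem:inj}, so Theorem \ref{th:red} holds for such momentum mappings with the same proof.
\end{remark}

\begin{remark}
\label{rem:sign}
Theorem A of \cite{s1} asserts that $\pi^*\omega_\xi=e^f\omega_{|Q}$ for some $f$, with $f=0$ in case (a). Its restatement in \cite[Section 3.4]{s1} adds that one may take $f=h$. This should read $f=-h$, as in \cite{dom}. Indeed, if $e^f\omega_{|Q}$ is a pullback, then for $V\in\F$
\[
0=i_Vd(e^f\omega_{|Q})=(\theta+df)(V)\,e^f\omega_{|Q},
\]
which forces $df_{|\F}=-\theta_{|\F}$ when $\dim N_\xi>0$.
\end{remark}

\section{Examples on a cotangent bundle}
\label{sec:ex}

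We use the LCS structures on cotangent bundles from \cite{hr2}. Let $M=T^*T^3$, with coordinates $q_j\in\R/2\pi\Z$ and $p_j\in\R$. For a function $u=u(q_1,q_2)$, consider
\[
\omega=e^u\Big(\sum_{j=1}^3dq_j\wedge dp_j+dq_3\wedge(p_1dq_1+p_2dq_2)\Big),\qquad\theta=dq_3+du.
\]
The action of $T^2$ by translations in $q_1,q_2$ is twisted Hamiltonian, with $\mu=e^u(p_1,p_2)$. The value $\xi=(1,0)$ is regular, and its level set is $Q=\{p_1=e^{-u},\ p_2=0\}$. In the standard basis of $\g=\R^2$ we have $B_x(e_1,e_2)=\partial u/\partial q_2$.

\begin{example}
Take $u=\sin q_2$. By Lemma \ref{lem:kernel}, $\F$ has rank $2$ where $\cos q_2=0$ and rank $0$ elsewhere. Hence, without the first condition in (b), $\F$ need not be a foliation, even for compact $G$.
\end{example}

\begin{example}
Take $u=u(q_1)$ non-constant. Then $e^{-u}\omega_{|Q}=dq_3\wedge ds$, where
\[
s=p_3+\int_0^{q_1}e^{-u(t)}dt\ \in\ \R/c\Z,\qquad c=\int_0^{2\pi}e^{-u(t)}dt.
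\]
Condition (b) holds with $h=u$. The reduced space is the two-dimensional torus with coordinates $(q_3,s)$, and $(\omega_\xi,\theta_\xi)=(dq_3\wedge ds,\,dq_3)$. The form $e^{h}\omega_{|Q}=e^{2u}dq_3\wedge ds$ does not descend, in agreement with Remark \ref{rem:sign}.
\end{example}

\end{document}
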